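\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Ad{{\mathbb A}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\Cu{{\mathcal S}}
\def\Rq{{\mathcal R}_{\mathfrak q}}
\def\gf{{\mathfrak g}}
\def\kf{{\mathfrak k}}
\def\lf{{\mathfrak l}}
\def\pf{{\mathfrak p}}
\def\qf{{\mathfrak q}}
\def\uf{{\mathfrak u}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
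\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Arithmetic holomorphic projection]{Arithmeticity of holomorphic projection in all integral weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orthogonal projection from nearly holomorphic modular forms to cusp forms commutes with $\Aut(\CC)$. This holds for Hilbert--Siegel and for Hermitian modular forms of every degree, every level and every integral weight, scalar or vector valued. It removes the lower bounds on the weight in the theorems of Harris and Shimura on the rationality of Klingen Eisenstein series and of Petersson products. The proof uses the endoscopic classification of Arthur and Mok.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Modular forms on a tube domain $\HH=G/K$ carry two structures of different origin. One comes from the Fourier expansion. For an algebraic representation $\rho$ of $K_\CC$ let $N_\rho$ be the space of nearly holomorphic modular forms of weight $\rho$, taken over all congruence subgroups. Its elements are series
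\begin{equation*}
 f(Z)\:=\:\sum_{T\geq 0}p_T\bigl((\pi Y)^{-1}\bigr)\exp(2\pi i\trace(TZ))
\end{equation*}
with polynomials $p_T$. Applying $\sigma\in\Aut(\CC)$ to their coefficients gives another nearly holomorphic modular form $f^\sigma$. The other structure is the Petersson product. It defines orthogonal projections
\begin{equation*}
 \pr: N_\rho\longrightarrow N_\rho^0\:,\qquad \pr_{\mathrm{hol}}: N_\rho\longrightarrow S_\rho
\end{equation*}
to the nearly holomorphic and to the holomorphic cusp forms. Whether these projections respect the action of $\Aut(\CC)$ is a basic question in the arithmetic theory of modular forms. It arises whenever a special $L$-value is written as the Petersson product of a cusp form with a form that is not cuspidal.
\medskip

For $G=\SL_2$ the answer is classical. The kernel of $\pr$ is spanned by constants, Eisenstein series and their Maass derivatives, all of which have explicit Fourier coefficients. One can also argue as in the theorem of Manin and Drinfeld. Eisenstein series and cusp forms have different Hecke eigenvalues, so the cusp forms have only one Hecke stable complement, and $\Aut(\CC)$ must preserve it.
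\medskip

In degree $n>1$ the kernel contains Klingen's Eisenstein series, and the known general results require a large weight. Harris \cite{Ha1}, \cite{Ha2} proved the rationality of holomorphic Eisenstein series in the range of absolute convergence, which for scalar Siegel forms is $k>2n$. Shimura \cite[\S\S 27, 28]{Sh} reached scalar weights beyond roughly $3n/2$ in the symplectic and $3n$ in the unitary case. For $n=2$ over $\QQ$, Pitale, Saha and Schmidt obtained an equivariant projection on vector valued nearly holomorphic forms from their structure theorem \cite{PSS1}, and they raised the case of general $n$ in \cite[\S 1.4]{PSS2}. In \cite{HPSS} the difficulty is avoided by arranging that the forms in question are already cuspidal. Horinaga decomposed the nearly holomorphic forms of sufficiently regular infinitesimal character \cite{Ho1} and showed that the projections defined by Casimir operators are equivariant \cite{Ho2}.

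For small weight, the Casimir operators and the Hecke operators at good primes no longer separate the cusp forms from their complement. In degree two and weight one, for instance, binary theta series give both noncuspidal forms and the cusp forms of Howe and Piatetski-Shapiro \cite{HPS}, with the same eigenvalues. We show that nevertheless no condition on the weight is needed.

\begin{thm}\label{main}
Let $G$ be the symplectic group of degree $n$ over a totally real field, or the quasi-split unitary group $U(n,n)$ of a CM extension. For every algebraic weight $\rho$, every $f\in N_\rho$ and every $\sigma\in\Aut(\CC)$,
\begin{equation*}
 \pr(f)^\sigma\:=\:\pr(f^\sigma)\qquad\text{and}\qquad \pr_{\mathrm{hol}}(f)^\sigma\:=\:\pr_{\mathrm{hol}}(f^\sigma)\:.
\end{equation*}
\end{thm}

As consequences we obtain, in all these weights, a reciprocity law for the ratios $\langle g,f\rangle/\langle f,f\rangle$ (Corollary~\ref{cor_petersson}) and the rationality of the Klingen decomposition (Corollary~\ref{cor_klingen}). Half-integral weights are not treated.

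Theorem~\ref{main} follows from a multiplicity statement. A holomorphic cuspidal representation occurs exactly once as a subquotient of the space of all nearly holomorphic automorphic forms (Theorem~\ref{disjoint}). A second square integrable occurrence is excluded by Arthur's multiplicity formula, once lowest weight modules are known to have multiplicity one in real Arthur packets. Any other occurrence is visible in a constant term, and this forces a specific summand into the Arthur parameter. We show that no real packet with that summand contains the required lowest weight module (Theorem~\ref{local}).

We use the endoscopic classification \cite{Ar}, \cite{Mok}. Proofs of the results that were assumed in these two works are given in the preprints \cite{AGIKMS} and \cite{HD}.

\section{Notation and Arthur parameters}

Let $F$ be a totally real field with adele ring $\Ad$. In Case Sp put $E=F$. In Case U let $E$ be a totally imaginary quadratic extension of $F$, and fix a complex embedding of $E$ above each real place of $F$. With $g^\ast=\bar g^t$ let
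\begin{equation*}
 G\:=\:G_n\:=\:\{g\in\GL_{2n}(E)\mid g^\ast Wg=W\}\:,\qquad W=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},
\end{equation*}
viewed as a group over $F$. At a real place it acts on the space of complex $(n,n)$-matrices $Z$, symmetric in Case Sp, with $Y=(Z-Z^\ast)/2i>0$. Let $\HH$ be the product of these spaces, $G_\infty=G(F\otimes\RR)$, and $K$ the stabilizer of $i$. For $g$ with lower blocks $C,D$ the factor of automorphy is $J(g,Z)=CZ+D$ in Case Sp and $J(g,Z)=(\bar CZ^t+\bar D,\,CZ+D)$ in Case U. We identify $K$ with a product of groups $U(n)$ by $k\mapsto\overline{J(k,i)}$.

For an algebraic representation $(\rho,V_\rho)$ of $K_\CC$ and a smooth $f:\HH\to V_\rho$ put $(f|g)(Z)=\rho(J(g,Z))^{-1}f(gZ)$. To $f$ belong the functions
\begin{equation}\label{lift}
 g\:\mapsto\: w\bigl((f|g)(i)\bigr)\:,\qquad w\in V_\rho^\ast\:,
\end{equation}
on $G_\infty$. Write the complexified Lie algebra as $\gf=\kf\oplus\pf_+\oplus\pf_-$, where $\pf_-$ kills the functions (\ref{lift}) exactly if $f$ is holomorphic. A vector is called $\pf_-$-finite if a power of $\pf_-$ kills it. The functions (\ref{lift}) are $\pf_-$-finite exactly if $f$ is nearly holomorphic, that is, a polynomial in the entries of $Y^{-1}$ with holomorphic coefficients. These coefficients are unique \cite[\S 13]{Sh}.

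Let $\NN$ be the $(\gf,K)\times G(\Ad_f)$-module of $\pf_-$-finite automorphic forms on $G(F)\backslash G(\Ad)$. Let $\Cu\subset\NN^2\subset\NN$ be the submodules of cuspidal and of square integrable forms. Both are semisimple.

\subsection{Lowest weight modules}
Fix a real place and drop it from the notation. The highest weight $\lambda$ of a $K$-type is a nonincreasing sequence of $n$ integers in Case Sp, and a pair $(\lambda^+,\lambda^-)$ of such sequences in Case U. Let $|\lambda|$ be the sum of all entries. The action of $\pf_\pm$ changes it by $\pm2$. Let
$V(\lambda)=\mathfrak U(\gf)\otimes_{\mathfrak U(\kf+\pf_-)}V_\lambda$
be the generalized Verma module and $L(\lambda)$ its irreducible quotient. Their infinitesimal character is given by $x(\lambda)$, respectively by $x(\lambda)$ and $y(\lambda)$ together, where
\begin{align*}
 x(\lambda)&=(\lambda_j-j)_{j}&&\text{in Case Sp},\\
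 x(\lambda)&=(\lambda^+_j-j+\tfrac12)_{j}\:,\quad y(\lambda)=(-\lambda^-_j+j-\tfrac12)_{j}&&\text{in Case U}.
\end{align*}
We call a $(\gf,K)$-module of finite length \emph{holomorphic} if all its composition factors are of the form $L(\lambda)$. Equivalently, all its vectors are $\pf_-$-finite, or $|\mu|$ is bounded below on its $K$-types $\mu$.

In Case Sp let $0\leq h\leq n$. The Fock model $\mathcal P$ of the Weil representation of $O(2h)\times\Sp_n(\RR)$ is the polynomial ring on the $(2h,n)$-matrices, with the natural action of $K$ twisted by $\det^h$. By Kashiwara and Vergne \cite{KaV},
\begin{equation}\label{fock}
 \mathcal P\:=\:\bigoplus_\kappa\:[\kappa]\boxtimes L(\kappa_1+h,\dots,\kappa_n+h)\:.
\end{equation}
Here $\kappa$ runs through the Young diagrams with at most $n$ rows whose first two columns have total length at most $2h$, and $[\kappa]$ is an irreducible representation of $O(2h)$. For an irreducible representation $\nu$ of $\SO(2h)$ put $\Theta_n(\nu)=\Hom_{\SO(2h)}(\nu,\mathcal P)$. This module is multiplicity free, because the restriction of each $[\kappa]$ to $\SO(2h)$ is.

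\subsection{Arthur packets}
We quote four results. Write $R[d]$ for the $d$-dimensional irreducible representation of $\SL_2(\CC)$.
\medskip

\noindent\textbf{(A1)} (\cite[Thm.~1.5.2]{Ar}, \cite[Thm.~2.5.2]{Mok}.) An irreducible $\pi$ in the discrete spectrum of $G$ has a parameter $\psi=\boxplus_i\,\tau_i[d_i]$. The $\tau_i$ are unitary cuspidal representations of general linear groups over $E$, isomorphic to their conjugate duals $\tau_i^\ast$, and the pairs $(\tau_i,d_i)$ are distinct. At almost all places the standard transfer of $\pi$ agrees with the isobaric sum of the $\tau_i|\cdot|_E^{x}$ for $x=\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$. Each $\pi_v$ belongs to a finite multiset $\Pi(\psi_v)$. The multiplicity of $\pi$ in the discrete spectrum is at most the product of the multiplicities of the $\pi_v$ in the $\Pi(\psi_v)$.
\medskip

\noindent\textbf{(A2)} (\cite{Moe1}.) For finite $v$ the packet $\Pi(\psi_v)$ is multiplicity free.
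\medskip

This includes the case that $\psi_v$ is not bounded on the Weil group. The packet then arises from that of a bounded parameter by irreducible induction \cite[Prop.~5.1]{Moe2}. The added exponents lie outside $\frac12\ZZ$, so the inducing member is recovered from the Jacquet module.

Now let $v$ be real, write $\psi$ for $\psi_v$, and assume that $\Pi(\psi)$ contains some $L(\lambda)$. The exponents of the $\tau_{i,v}$ then lie in $\frac12\ZZ$. Their real parts are less than $\frac12$ in absolute value, so they vanish. With $\chi_t(z)=(z/|z|)^t$ we therefore have
\begin{align*}
 \psi&=\bigoplus_{j=1}^l\Ind_{\CC^\times}^{W_\RR}(\chi_{t_j})\boxtimes R[d_j]\:\oplus\:\psi_u\:,& t_1&\geq\dots\geq t_l>0&&\text{in Case Sp},\\
 \psi&=\bigoplus_{j=1}^l\chi_{t_j}\boxtimes R[d_j]\:,& t_1&\geq\dots\geq t_l&&\text{in Case U},
\end{align*}
where $\psi_u$ is a sum of blocks $\eta\boxtimes R[2c+1]$ with $\eta\in\{1,\sgn\}$. As the infinitesimal character is integral, $\psi$ has good parity. Define the segments
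\begin{equation*}
 \Sigma_j\:=\:\Bigl\{\frac{t_j+d_j-1}2,\:\frac{t_j+d_j-3}2,\dots,\frac{t_j-d_j+1}2\Bigr\}\:.
\end{equation*}
In Case U the entries of $x(\lambda)$ and $y(\lambda)$ are, with multiplicity, the elements of the $\Sigma_j$. In Case Sp the nonzero $|x_i(\lambda)|$ are, with multiplicity, the nonzero absolute values of the elements of the $\Sigma_j$ together with $1,\dots,c$ for each block $\eta\boxtimes R[2c+1]$ of $\psi_u$.
\medskip

\noindent\textbf{(A3)} (\cite{MR1}, \cite{MR2}, \cite[Thm.~1.1]{MR3}.) The sum of the members of $\Pi(\psi)$, with multiplicities, is a direct sum of cohomologically induced modules $\Rq(X_L)=\Rq^S(X_L)$. Here $\qf=\lf\oplus\uf$ is a $\theta$-stable parabolic subalgebra with Levi subgroup $L$, and $S=\dim(\uf\cap\kf)$.
\begin{itemize}
\item In Case U, $L=\prod_jU(p_j,q_j)$ and $X_L=\Lambda$. The sum runs over all $p_j+q_j=d_j$ with $\sum p_j=n$. The nonzero summands are irreducible and pairwise inequivalent.
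\item In Case Sp, put $d=\sum d_j$. Then $L=\prod_jU(p_j,q_j)\times\Sp_{n-d}(\RR)$ and $X_L=\Lambda\boxtimes\pi_0$. The sum runs over all $p_j+q_j=d_j$ and all $\pi_0$ in $\Pi(\psi_u\otimes\sgn^d)$.
\end{itemize}
In both cases $\uf$ is given by the order of the factors, and $\Lambda$ is the unitary character whose infinitesimal character, shifted by the half sum $\delta(\uf)$ of the roots in $\uf$, is $\Sigma_j$ on the $j$-th factor. The modules $X_L$ are weakly unipotent and in the weakly fair range. So $\Rq(X_L)$ is unitary, and $\Rq^i(X_L)=0$ for $i\neq S$.
\medskip

\noindent\textbf{(A4)} (\cite[\S 5 and the two theorems of \S 1]{MR4}.) Let $\psi_0$ be a parameter for $\Sp_{n_0}(\RR)$ which equals its unipotent part. Let $2c+1$ be the largest dimension of a block, and put $h_0=n_0-c$. If $\Pi(\psi_0)$ has a holomorphic member, then $\psi_0$ contains $\sgn^{h_0}\boxtimes R[2c+1]$. The sum of the holomorphic members, with multiplicities, is then $\Theta_{n_0}(1)$ for the trivial representation of $\SO(2h_0)$. In other words, they are the nonzero theta lifts of the characters $1$ and $\det$ of $O(2h_0)$, each occurring once.

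\section{On the lowest weight modules in an Arthur packet}

We stay at a real place. Let $1\leq m\leq n$ and $r=n-m$. We say that $\lambda$ has \emph{corank at least $m$} if its last $m$ entries have a common value $k$, respectively if the last $m$ entries of $\lambda^\pm$ have common values $k^\pm$. For such $\lambda$ put
\begin{align*}
 a&=k-r-1\:,& b&=n-k\:,&\chi_\lambda&=\sgn^k&&\text{in Case Sp},\\
 a&=\tfrac{k^++k^--1}2-r\:,& b&=n-\tfrac{k^++k^-+1}2\:,&\chi_\lambda&=\chi_{t}&&\text{in Case U},
\end{align*}
where $t=k^+-k^-$. Then $a+b=m-1\geq0$. In Case Sp the sequence $x(\lambda)$ ends with $a,a-1,\dots,-b$. In Case U it ends with $\frac t2+a,\dots,\frac t2-b$, and $y(\lambda)$ ends with $\frac t2-a,\dots,\frac t2+b$.

\begin{thm}\label{local}
Assume that $\Pi(\psi)$ contains $L(\lambda)$.
\begin{enumerate}
\item[(a)] The multiplicity of $L(\lambda)$ in $\Pi(\psi)$ is one.
\item[(b)] If $\lambda$ has corank at least $m$ and $a>b$, then $\psi$ does not contain $\chi_\lambda\boxtimes R[2a+1]$.
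\end{enumerate}
\end{thm}

M{\oe}glin and Renard proved part (a) in Case U \cite{MR3}. In Case Sp they determined the packets containing $L(\lambda)$, and the multiplicity, for scalar weights, for regular infinitesimal characters and for the modules in (A4) \cite{MR4}. Their results are applied to Siegel modular forms in \cite{CT}. The packets containing a lowest weight module of $U(p,q)$ are determined in \cite{Ho3}. We need arbitrary $\lambda$ in both cases, and we prepare the proof by four lemmas and a proposition.

\begin{lem}\label{maximal}
Let $\lambda$ have corank at least $m$ with $a\geq b$. Every weight $\mu\neq\lambda$ with the same infinitesimal character satisfies $|\mu|<|\lambda|$. In particular $V(\lambda)=L(\lambda)$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{maximal}]
In Case Sp the negative entries of $x(\lambda)$ are the $-i$ with $1\leq i\leq b$, and each such $i$ is an entry too. The sequence $x(\mu)$ is strictly decreasing with the same absolute values, so it also contains all these $\pm i$. It therefore arises by changing the signs of some positive entries, which lowers the sum.

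In Case U the common entries of $x(\lambda)$ and $y(\lambda)$ are those within distance $b$ of $\frac t2$. The other entries of $x(\lambda)$ are greater than $\frac t2$, and the other entries of $y(\lambda)$ are smaller. Passing to $\mu$ keeps the common entries and exchanges some of the others between $x$ and $y$. This lowers $\sum x_j-\sum y_j$, which equals $|\lambda|-n^2$.

Finally, a composition factor $L(\mu)$ of a proper submodule of $V(\lambda)$ would have $|\mu|>|\lambda|$.
\end{proof}

\begin{lem}\label{holomorphic_q}
If one of the modules $\Rq(X_L)$ in {\rm (A3)} has a summand $L(\lambda)$, then $\uf\cap\pf\subset\pf_+$, and in Case Sp the module $\pi_0$ is holomorphic.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{holomorphic_q}]
Choose an integral weight $\xi$ orthogonal to the roots of $\lf$ and positive on those of $\uf$. For large $N$ the module $X_L\otimes\CC_{N\xi}$ is in the good range, so $X_N=\Rq(X_L\otimes\CC_{N\xi})$ is irreducible and unitary \cite[Ch.~VIII, IX]{KV}.

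Let $\mathcal F$ be the irreducible finite dimensional representation with extremal weight $-N\xi$. As a $\qf$-module it has the quotient $\CC_{-N\xi}$, and it has a filtration with trivial action of $\uf$ on the graded pieces. By the Mackey isomorphisms, $X_N\otimes\mathcal F$ is cohomologically induced in degree $S$ from the $\qf$-module $X_L\otimes\CC_{N\xi}\otimes\mathcal F$. The functor $\Rq^{S+1}$ vanishes identically \cite[Thm.~5.35]{KV}, so the long exact sequence gives a surjection
\begin{equation*}
 X_N\otimes\mathcal F\longrightarrow\Rq(X_L)\:.
\end{equation*}
Composing with the projection to $L(\lambda)$ we get a nonzero map $X_N\to L(\lambda)\otimes\mathcal F^\ast$. Hence $X_N$ is holomorphic.

Every weight $\mu$ of a unitary holomorphic module satisfies $\langle\mu,\check\gamma\rangle\geq0$ for all roots $\gamma$ in $\pf_+$. This follows by restriction to the subalgebra $\mathfrak{su}(1,1)$ of $\gamma$, whose unitary lowest weight modules have nonnegative weights. Now let $\mu$ be the highest weight of an $(L\cap K)$-type of $X_L$. For large $N$ the weight $\mu+N\xi+2\delta(\uf\cap\pf)$ is dominant for $K$, so it occurs in the bottom layer of $X_N$ \cite[Thm.~5.80]{KV}. Thus
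\begin{equation*}
 \langle\mu+N\xi+2\delta(\uf\cap\pf),\check\gamma\rangle\:\geq\:0
\end{equation*}
for all $\gamma$ in $\pf_+$ and all large $N$. It follows that $\langle\xi,\check\gamma\rangle\geq0$, which means $\uf\cap\pf_-=0$. For $\gamma$ in $\lf\cap\pf_+$ we obtain a lower bound for $\langle\mu,\check\gamma\rangle$ independent of $\mu$. So $\pi_0$ is holomorphic.
\end{proof}

The classes $[V(\lambda)]$ form a basis of the Grothendieck group of holomorphic modules, and their $K$-characters are linearly independent. Take the exterior algebra on symbols $e_x$ for $x\in\frac12\ZZ$. For a finite set $\Sigma$ let $e_\Sigma$ be the product of the $e_x$, $x\in\Sigma$, in decreasing order. We identify $[V(\lambda)]$ with $e_{x(\lambda)}$ in Case Sp and with $e_{x(\lambda)}\otimes e_{y(\lambda)}$ in Case U.

In Case Sp exactly one of the $\qf$ in (A3) satisfies $\uf\cap\pf\subset\pf_+$. In Case U this condition says that for some $j$ we have $q_i=0$ for $i<j$ and $p_i=0$ for $i>j$.

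\begin{lem}\label{characters}
Assume $\uf\cap\pf\subset\pf_+$, and in Case Sp let $\pi_0$ be holomorphic. Then $\Rq(X_L)$ is holomorphic. Its class is
\begin{equation}\label{char_sp}
 \pm\, e_{\Sigma_1}\wedge\dots\wedge e_{\Sigma_l}\wedge[\pi_0]
\end{equation}
in Case Sp, and in Case U it is
\begin{equation}\label{char_u}
 \sum_{I\subset\Sigma_j,\ \#I=p_j}\pm\,\bigl(e_{\Sigma_1}\wedge\dots\wedge e_{\Sigma_{j-1}}\wedge e_I\bigr)\otimes\bigl(e_{\Sigma_j\setminus I}\wedge e_{\Sigma_{j+1}}\wedge\dots\wedge e_{\Sigma_l}\bigr)\:.
\end{equation}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{characters}]
We use the generalized Blattner formula \cite[Thm.~5.64]{KV} and the vanishing outside degree $S$. They show that the $K$-character of $\Rq(X_L)$ arises from the $(L\cap K)$-character of
\begin{equation*}
 X_L\otimes\Symm^\bullet(\uf\cap\pf)\otimes\CC_{2\delta(\uf\cap\pf)}
\end{equation*}
by the Euler characteristic of Bott--Borel--Weil induction. This is additive in $X_L$.

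Substitute for $X_L$ a generalized Verma module of $\lf$ with lowest $(L\cap K)$-type $\mu$. The first two factors then give $V_\mu\otimes\Symm^\bullet(\pf_+)$. So the result is $\Symm^\bullet(\pf_+)$ times the Weyl character of $\mu+2\delta(\uf\cap\pf)$. If $\delta_K$ and $\delta_{L\cap K}$ denote the half sums of positive compact roots, then
\begin{equation*}
 \mu+2\delta(\uf\cap\pf)+\delta_K-\delta(\pf_+)\:=\:\bigl(\mu+\delta_{L\cap K}-\delta(\lf\cap\pf_+)\bigr)+\delta(\uf)\:.
\end{equation*}
The right side is the parameter of the Verma module of $\lf$, shifted by $\delta(\uf)$. If it is singular for $K$, the result is zero. Otherwise the result is $\pm[V(\lambda)]$, where the parameter of $\lambda$ is obtained by reordering it. This is the rule of the exterior product, and (\ref{char_sp}) follows.

In Case U, Weyl's formula writes a character of $U(p_j,q_j)$ as a signed sum of generalized Verma modules, one for each choice of $p_j$ entries of its infinitesimal character. This gives (\ref{char_u}).
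\end{proof}

The next lemma is the character form of a theorem of Adams \cite{Adams}. We give a direct proof.

\begin{lem}\label{theta}
In Case Sp let $\nu$ be the representation of $\SO(2h)$ whose infinitesimal character is given by the integers $y_1>\dots>y_h\geq0$, and let $c=n-h$. Then
\begin{equation*}
 [\Theta_n(\nu)]\:=\:\pm\, e_{y_1}\wedge\dots\wedge e_{y_h}\wedge(e_{-1}-e_1)\wedge\dots\wedge(e_{-c}-e_c)\:.
\end{equation*}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{theta}]
Use torus coordinates $z_i$ on $K_\CC$ and $u_j$ on $\SO(2h)$, and put $\zeta_i=z_i+z_i^{-1}$ and $\omega_j=u_j+u_j^{-1}$. We expand in increasing powers of the $z_i$. The character of $V(\lambda)$ is the Schur function of $\lambda$ divided by $\prod_{i\leq j}(1-z_iz_j)$. It equals $\det\bigl(z_i^{x_j(\lambda)}\bigr)/\mathfrak d(z)$ with
\begin{equation*}
 \mathfrak d(z)\:=\:\pm\prod_i(z_i^{-1}-z_i)\prod_{i<j}(\zeta_i-\zeta_j)\:.
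\end{equation*}
The character of $\mathcal P$ is $\prod_{i,j}(\zeta_i-\omega_j)^{-1}$. That of $\Theta_n(\nu)$ is the coefficient of $u_1^{y_1}\cdots u_h^{y_h}$ in its product with the Weyl denominator $\prod_{i<j}(\omega_i-\omega_j)$. The Cauchy--Vandermonde identity reads
\begin{equation*}
 \frac{\prod_{i<j}(\zeta_i-\zeta_j)\prod_{i<j}(\omega_i-\omega_j)}{\prod_{i,j}(\zeta_i-\omega_j)}
 =\pm\det\Bigl(\frac1{\zeta_i-\omega_1},\dots,\frac1{\zeta_i-\omega_h},1,\zeta_i,\dots,\zeta_i^{c-1}\Bigr)_{i}.
\end{equation*}
Multiply the $i$-th row by $z_i^{-1}-z_i$. For $j\leq h$ its $j$-th entry becomes $\sum_{y\in\ZZ}z_i^{|y|}u_j^y$. Column operations turn the last $c$ entries into $z_i^{-j}-z_i^j$ for $j=1,\dots,c$. Taking the coefficient gives the claim.
\end{proof}

\begin{prop}\label{holomorphic_part}
In Case Sp let $X\neq0$ be the sum of the holomorphic members of $\Pi(\psi)$, with multiplicities. Let $2c+1$ be the largest dimension of a block of $\psi_u$, and put $h=n-c$. Then $\psi$ contains $\sgn^h\boxtimes R[2c+1]$. If $c=0$, then $X$ is irreducible. If $c\geq1$, then $X\cong\Theta_n(\nu)$ for an irreducible representation $\nu$ of $\SO(2h)$.
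\end{prop}
\begin{proof}[Proof of Proposition~\ref{holomorphic_part}]
Put $n_0=n-d$ and $h_0=n_0-c=h-d$. By Lemma~\ref{holomorphic_q} the packet of $\psi_u\otimes\sgn^d$ has a holomorphic member. So (A4) gives the block $\sgn^{h_0+d}\boxtimes R[2c+1]$ of $\psi$. By (A3), (A4) and Lemmas~\ref{holomorphic_q} and \ref{characters} we have $X=\Rq(\Lambda\boxtimes\Theta_{n_0}(1))$ for the one $\qf$ with $\uf\cap\pf\subset\pf_+$.

Let $c=0$. Then $\Theta_{n_0}(1)$ has infinitesimal character zero. So either $n_0=0$, or $n_0=1$ and $\Theta_1(1)$ is the holomorphic limit of discrete series, which is cohomologically induced from the compact torus. In both cases $X$ is cohomologically induced from a character of a parabolic subalgebra contained in $\kf\oplus\pf_+$. By induction in stages \cite[Ch.~XI]{KV} and the Bott--Borel--Weil theorem, $X$ is the $K$-finite part of $\Hom_{\mathfrak U(\kf+\pf_+)}(\mathfrak U(\gf),V)$ for an irreducible representation $V$ of $K$. Its $\pf_-$-invariants form a single $K$-type. As $X$ is semisimple and holomorphic, it is irreducible.

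Let $c\geq1$. By Lemmas~\ref{characters} and \ref{theta},
\begin{equation*}
 [X]=\pm\, e_{\Sigma_1}\wedge\dots\wedge e_{\Sigma_l}\wedge e_{h_0-1}\wedge\dots\wedge e_0\wedge(e_{-1}-e_1)\wedge\dots\wedge(e_{-c}-e_c)\:.
\end{equation*}
Suppose some $\Sigma_j$ contains a negative number. Since $t_j>0$, it then contains $-1$ and $1$. Together with the block of dimension $2c+1$ this gives three entries of absolute value one in $x(\lambda)$, for any $L(\lambda)\subset X$. This is impossible for a strictly decreasing sequence. So the first $d+h_0=h$ indices above are nonnegative, and they are distinct because $X\neq0$. Lemma~\ref{theta} now gives $[X]=\pm[\Theta_n(\nu)]$ for some $\nu$. Both modules are semisimple, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Part (a) is contained in (A3) in Case U and follows from Proposition~\ref{holomorphic_part} in Case Sp. For part (b) suppose that $\psi$ contains $\chi_\lambda\boxtimes R[2a+1]$. From $a>b$ and $a+b\geq0$ we get $a>0$.

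{\it Case Sp.} In the notation of Proposition~\ref{holomorphic_part} we have $c\geq a\geq1$ and $h=n-c<n-b=k$. So $L(\lambda)$ occurs in (\ref{fock}), for a diagram $\kappa$ whose $n$-th row has length $k-h\geq1$. If $k-h\geq2$, the first two columns of $\kappa$ have total length $2n>2h$, which is excluded. Hence $k=h+1$. This means $c=b+1\leq a$, so $c=a$. Now $\psi$ contains the two different blocks $\sgn^{k-1}\boxtimes R[2a+1]$ and $\sgn^k\boxtimes R[2a+1]$. So both $a$ and $-a$ are entries of $x(\lambda)$. But the smallest entry is $-b>-a$.

{\it Case U.} By (A3) and Lemmas~\ref{maximal} and \ref{holomorphic_q} we have $V(\lambda)=L(\lambda)=\Rq(\Lambda)$ with $\uf\cap\pf\subset\pf_+$. The nonzero terms of (\ref{char_u}) are, up to sign, distinct basis vectors. So exactly one subset $I$ gives a nonzero term, and this term is $e_{x(\lambda)}\otimes e_{y(\lambda)}$. In particular each $\Sigma_i$ with $i\neq j$ lies in $x(\lambda)$ or in $y(\lambda)$.

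The segment of $\chi_\lambda\boxtimes R[2a+1]$ has the endpoints $\frac t2\pm a$. As $a>b$, the upper one occurs in $x(\lambda)$ but not in $y(\lambda)$, and the lower one in $y(\lambda)$ but not in $x(\lambda)$. So this segment is $\Sigma_j$, only its upper endpoint lies in $I$, and neither endpoint lies in another segment. Exchanging the two endpoints gives a second nonzero term of (\ref{char_u}), a contradiction.
\end{proof}

\section{Constant terms of nearly holomorphic forms}

We return to the global setting.

\begin{thm}\label{disjoint}
The module $\NN^2$ is multiplicity free, and none of its irreducible summands is isomorphic to a subquotient of $\NN/\NN^2$. In particular every homomorphism of $(\gf,K)\times G(\Ad_f)$-modules $\NN/\Cu\to\Cu$ is zero.
\end{thm}

For $1\leq m\leq n$ and $r=n-m$ let $P_m$ be the stabilizer of the isotropic subspace spanned by the basis vectors with indices $r+1,\dots,n$. It has the Levi subgroup $\GL_m(E)\times G_r$ and a unipotent radical $U_m$. For a Hecke character $\omega$ of $E$ and an irreducible cuspidal representation $\pi'$ of $G_r(\Ad)$ let
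\begin{equation*}
 I(\omega,\pi')\:=\:\Ind_{P_m}^G\bigl((\omega\circ\det)\boxtimes\pi'\bigr)
\end{equation*}
be the normalized induced module and $I^0(\omega,\pi')$ its $\pf_-$-finite part. Write $\omega=\chi|\cdot|_E^s$ with $\chi$ unitary and $s$ real.

Let $Z_1$ be the upper left $(r,r)$-block of $Z$. The group $U_m$ contains the real translations that do not change $Z_1$. A holomorphic function invariant under them depends on $Z_1$ only. Moreover $P_m$ contains the elements
\begin{equation}\label{levi}
 \mathbf m(A)=\diag(A,A^{\ast-1})\:,\qquad A=\begin{pmatrix}1_r&0\\ \ast&\alpha\end{pmatrix},\quad\alpha\in\GL_m\:.
\end{equation}
They act by $Z\mapsto AZA^\ast$, do not change $Z_1$, and lie in $U_m$ if $\alpha=1$.

The description of constant terms in the next two lemmas goes back to Weissauer \cite{We} for holomorphic Siegel forms, and to Horinaga \cite{Ho1} for nearly holomorphic ones. We include proofs that cover both of our cases.

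\begin{lem}\label{constant_term}
Every irreducible subquotient of $\NN/\NN^2$ is a subquotient of some $I^0(\omega,\pi')$ with $s\geq0$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{constant_term}]
{\it Step 1. For $\varphi\in\NN$ the constant term $\varphi_{P_m}$ is left invariant under $\SL_m(\Ad_E)$.}
We may assume that $\varphi$ has a single $K$-type. For fixed $g_f\in G(\Ad_f)$ the function $\varphi_{P_m}(\cdot\,g_f)$ on $G_\infty$ comes by (\ref{lift}) from a nearly holomorphic function $f$ invariant under $U_m(F\otimes\RR)$. So $f$ is a polynomial in $Y^{-1}$ whose coefficients depend on $Z_1$ only. Hence for fixed $Z$ and $A=\diag(1_r,\alpha)$ the value $(f|\mathbf m(A))(Z)$ is a regular function of $\alpha$ on the real algebraic group $\SL_m(E\otimes\RR)$. By automorphy it is constant on a congruence subgroup of $\SL_m(E)$. This subgroup is Zariski dense, so the function is constant. Thus $\varphi_{P_m}$ is left invariant under $\SL_m(E\otimes\RR)$ as well as under $\SL_m(E)$, and strong approximation gives the claim.

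{\it Step 2. The cuspidal components.}
By Step~1, the only proper standard parabolic subgroups along which $\varphi$ can have a nonzero cuspidal component are the $Q_m\subset P_m$ with Levi subgroup $\GL_1(E)^m\times G_r$. Moreover $\varphi_{Q_m}=\varphi_{P_m}$. The cuspidal component is obtained by projecting to cusp forms in the variable of $G_r$, so it is still invariant under $\SL_m(\Ad_E)$. By \cite[I.3]{MW} it lies in a direct sum of modules
\begin{equation}\label{logs}
 \CC\bigl[\log|\det|_E\bigr]\otimes I(\omega,\pi')\:.
\end{equation}
Each of them is filtered by the degree in the logarithm, with graded pieces $I(\omega,\pi')$.

The real exponents of (\ref{logs}) along $Q_m$ are $s-\frac{m-1}2,\dots,s+\frac{m-1}2$. Their partial sums are $j(s-\frac{m-j}2)$ for $1\leq j\leq m$, and these are all negative exactly if $s<0$. By Langlands' criterion \cite[I.4.11]{MW}, $\NN^2$ is therefore the kernel of the map sending $\varphi$ to its components with $s\geq0$. So $\NN/\NN^2$ embeds in a direct sum of modules (\ref{logs}) with $s\geq0$. The image is $\pf_-$-finite, and passing to graded pieces proves the lemma.
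\end{proof}

\begin{lem}\label{weight}
Let $\pi$ be an irreducible subquotient of $I^0(\omega,\pi')$ with $s\geq0$, and let $v$ be a real place. Then $\pi_v=L(\lambda)$, where $\lambda$ has corank at least $m$ and
\begin{equation*}
 \chi_v=\chi_\lambda\:,\qquad a=\frac{m-1}2+s\:,\qquad b=\frac{m-1}2-s\:.
\end{equation*}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{weight}]
The $\pf_-$-finite part $I_v^0$ of the local induced module has finite length and an infinitesimal character, and $\pi_v=L(\lambda)$ is one of its composition factors. Choose a $K$-type $\mu$ of $I^0_v$ with $|\mu|$ minimal. It is killed by $\pf_-$. Applying a suitable linear form on $\pi_v'$ to its vectors, we get from (\ref{lift}) a holomorphic function $f\neq0$ with values in $V_\mu$. It is invariant under $U_m(F_v)$ and transforms under $\GL_m(E_v)$ by $(\omega_v\circ\det)\delta_{P_m}^{1/2}$.

So $f$ depends on $Z_1$ only. For $A$ as in (\ref{levi}), the element $A^t$ of $K_\CC$, respectively $(A^t,A^\ast)$, therefore multiplies the values of $f$ by $\omega_v(\det\alpha)\delta_{P_m}^{1/2}(\alpha)$. Taking $\alpha=1$ shows that these values are fixed by the unipotent radical of the upper parabolic subgroup of type $(r,m)$ in each factor $\GL_n$ of $K_\CC$. On these invariants $\GL_m$ acts by a multiple of the representation given by the last $m$ entries of the highest weight. Here it acts by a character. So $\mu$ has corank at least $m$, and
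\begin{equation*}
 \omega_v(z)\,|z|^{(n+r+1)/2}=z^k\:,\qquad\text{respectively}\qquad\omega_v(z)\,(z\bar z)^{(n+r)/2}=z^{k^+}\bar z^{k^-}\:.
\end{equation*}
This says that $\chi_v=\chi_\mu$ and that the numbers $a,b$ of $\mu$ satisfy $a-b=2s\geq0$. Since $|\lambda|\geq|\mu|$, Lemma~\ref{maximal} gives $\lambda=\mu$.
\end{proof}

\begin{lem}\label{block}
Let $\pi$ belong to the discrete spectrum, with parameter $\psi$. If $\pi$ is isomorphic to a subquotient of $I(\omega,\pi')$ with $s\geq0$, then $s>0$ and $\psi$ contains $\chi[2s+m]$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{block}]
Let $\psi'$ be the parameter of $\pi'$. For $r=0$ it is $1[1]$ in Case Sp and empty in Case U. Compare Satake parameters and apply the theorem of Jacquet and Shalika \cite[Thm.~4.4]{JS}. The isobaric sum of $\psi$ is then that of $\psi'$ together with the characters
\begin{equation}\label{added}
 \chi|\cdot|_E^{x}\:,\quad\chi^\ast|\cdot|_E^{-x}\qquad\text{for }x=s-\tfrac{m-1}2,\dots,s+\tfrac{m-1}2\:.
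\end{equation}
Put $x_0=s+\frac{m-1}2\geq0$. For any parameter, the multiplicity of $\chi|\cdot|_E^{x_0}$ in its isobaric sum minus that of $\chi|\cdot|_E^{x_0+1}$ is the number of its summands equal to $\chi[2x_0+1]$. For $\psi'$ this difference is nonnegative. The characters (\ref{added}) add two to it if $s=0$ and $\chi=\chi^\ast$, and one otherwise. So $\psi$ contains $\chi[2x_0+1]$. By (A1) we then have $\chi=\chi^\ast$, and the summand occurs only once. Hence $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
The module $\NN^2$ is multiplicity free by (A1), (A2) and Theorem~\ref{local}(a). Let $\pi$ be an irreducible summand with parameter $\psi$, and suppose it is also a subquotient of $\NN/\NN^2$. By Lemma~\ref{constant_term} it is a subquotient of some $I^0(\omega,\pi')$ with $s\geq0$. By Lemma~\ref{block} we have $s>0$, and $\psi$ contains $\chi[2s+m]$. At a real place $v$, Lemma~\ref{weight} shows that $\pi_v=L(\lambda)$ with $a>b$, and that this summand localizes to $\chi_\lambda\boxtimes R[2a+1]$. This contradicts Theorem~\ref{local}(b).

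So no irreducible summand of $\Cu$ is a subquotient of $\NN^2/\Cu$ or of $\NN/\NN^2$. As $\Cu$ is semisimple, the last assertion follows.
\end{proof}

\section{Arithmetic holomorphic projection}

\subsection{The Galois action}
All weights $\rho$ are given a structure over $\QQ$, and $\rho^\sigma$ arises from $\rho$ by letting $\sigma$ permute the factors of $K_\CC$, which are indexed by the embeddings of $E$. The form $f^\sigma$ is obtained by applying $\sigma$ to the coefficients of the $p_T$ and permuting the variables accordingly. We use the following results of Shimura \cite[\S 10, in particular Lemma~10.5, and Thm.~14.12]{Sh}. For Case Sp see also \cite[\S 3]{HK}.
\begin{enumerate}
\item[(G1)] The map $f\mapsto f^\sigma$ is a $\sigma$-linear bijection $N_\rho\to N_{\rho^\sigma}$. It preserves holomorphy and is compatible with tensor products and with homomorphisms of weights.
\item[(G2)] Let $D_{\pm,v}$ be the Maass--Shimura operators, which correspond under (\ref{lift}) to the action of $\pf_\pm$ at the place $v$. The operators $(\pi i)^{\mp1}D_{\pm,v}$ commute with $\sigma$, up to the permutation of the places.
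\item[(G3)] For holomorphic $f$ and $\gamma\in G(F)$ we have $(f|\gamma)^\sigma=f^\sigma|\beta$ for all $\beta\in G(F)$ close enough in $G(\Ad_f)$ to $\iota_\sigma^{-1}\gamma\iota_\sigma$. Here $\iota_\sigma$ is a diagonal similitude given by the action of $\sigma$ on the roots of unity, and it is trivial if this action is. Such $\beta$ exist by strong approximation for the derived group.
\end{enumerate}

Rule (G3) extends to all $f\in N_\rho$. Indeed, let $f_0\neq0$ be a holomorphic form of positive parallel scalar weight. Then $f_0^{-1}D_{+,v}f_0$ differs by a meromorphic function from a nonzero multiple of $Y_v^{-1}$ or its transpose. The leading coefficients of $f$ as a polynomial in $Y^{-1}$ are holomorphic modular forms. By induction on the degree, the product of $f$ with a power of $f_0$ is thus a sum of contractions of holomorphic forms with tensor products of the $D_{+,v}f_0$. By (G1) and (G2) the rule passes to such expressions.

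The module $\Cu$ is generated by holomorphic cusp forms. So $f$ lies in $N^0_\rho$ exactly if only positive definite $T$ occur in the expansions of all $f|\gamma$. By (G3) this condition is preserved by $\Aut(\CC)$.

\begin{proof}[Proof of Theorem~\ref{main}]
For every $\rho$ define
\begin{equation*}
 Q:N_\rho\longrightarrow N_\rho^0\:,\qquad Q(f)\:=\:\pr(f^\sigma)^{\sigma^{-1}}\:.
\end{equation*}
This map is $\CC$-linear and is the identity on $N_\rho^0$. The projection $\pr$ commutes with homomorphisms of weights, with the $D_{\pm,v}$ and with the action of $G(F)$. By (G1)--(G3) so does $Q$.

Through (\ref{lift}) we may therefore regard $Q$ as an operator on the $\pf_-$-finite automorphic forms on $G_\infty$ of all congruence levels. It commutes with $(\gf,K)$ and with left translation by $G(F)$. Hence
\begin{equation}\label{slices}
 (Q\varphi)(g_\infty g_f)\:=\:Q\bigl(\varphi(\cdot\,g_f)\bigr)(g_\infty)
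\end{equation}
defines a homomorphism of $(\gf,K)\times G(\Ad_f)$-modules $\NN\to\Cu$ which is the identity on $\Cu$. The same holds for $\pr$. The difference of the two factors through $\NN/\Cu$ and vanishes by Theorem~\ref{disjoint}. For compact open $K_f$ the space $G(F)\backslash G(\Ad)/K_f$ is a finite disjoint union of quotients $\Gamma\backslash G_\infty$, so each function (\ref{lift}) with $f\in N_\rho$ is the restriction of some $\varphi\in\NN$. Thus $Q=\pr$ on $N_\rho$, which is the first identity.

By unitarity, $\Cu$ is the orthogonal sum of its $\pf_-$-invariants and of $\pf_+\Cu$. So the orthogonal complement of $S_\rho$ in $N^0_\rho$ is spanned by the components of weight $\rho$ of the forms $D_{+,v}g$ with $g$ cuspidal. By (G1) and (G2), both $S_\rho$ and this complement are carried by $\sigma$ to the corresponding spaces for $\rho^\sigma$. The second identity now follows from the first.
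\end{proof}

\subsection{Petersson products}
Normalize the Petersson product by the volume, so that it is independent of the level and invariant under $G(F)$. Let $\rho$ be irreducible. The $G(F)$-module $S_\rho$ is unitary and admissible for the congruence topology, so it is a direct sum of irreducible modules. For $\sigma\in\Aut(\CC)$ put $\sigma'(z)=\overline{\sigma(\bar z)}$. The automorphisms $\sigma$ and $\sigma'$ act in the same way on the roots of unity and on the embeddings of $E$.

\begin{cor}\label{cor_petersson}
Let $f\in S_\rho$ generate an irreducible $G(F)$-module. For all $g\in N_\rho$ and $\sigma\in\Aut(\CC)$,
\begin{equation*}
 \sigma\left(\frac{\langle g,f\rangle}{\langle f,f\rangle}\right)\:=\:\frac{\langle g^\sigma,f^{\sigma'}\rangle}{\langle f^\sigma,f^{\sigma'}\rangle}\:.
\end{equation*}
In particular $\langle g,f\rangle/\langle f,f\rangle$ is algebraic if $f$ and $g$ have algebraic Fourier coefficients.
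\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor_petersson}]
Formula (\ref{slices}) embeds the ring of $G(F)$-endomorphisms of $S_\rho$ into the ring of $G(\Ad_f)$-endomorphisms of the adelic holomorphic cusp forms of weight $\rho$. The latter is commutative by Theorem~\ref{disjoint}. So $S_\rho$ is multiplicity free.

The form $B(g_1,g_2)=\sigma^{-1}\bigl(\langle g_1^\sigma,g_2^{\sigma'}\rangle\bigr)$ on $S_\rho$ is sesquilinear and nondegenerate, and by (G3) it is invariant under $G(F)$. By Schur's lemma, different irreducible summands are orthogonal for $B$, and on each of them $B$ is a nonzero multiple of the Petersson product. So there is a constant $C\neq0$ with
\begin{equation*}
 \sigma^{-1}\bigl(\langle g^\sigma,f^{\sigma'}\rangle\bigr)\:=\:C\,\langle g,f\rangle
\end{equation*}
for all $g\in S_\rho$. For $g\in N_\rho$, Theorem~\ref{main} shows that neither side changes if $g$ is replaced by $\pr_{\mathrm{hol}}(g)$. So the identity holds on $N_\rho$. Divide it by the special case $g=f$.
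\end{proof}

\subsection{Klingen Eisenstein series}
Let $M_\rho\subset N_\rho$ be the space of holomorphic forms and $\Phi$ the Siegel operator. For $f\in M_\rho$, $0\leq r\leq n$ and $\gamma\in G(F)$ define the cusp form of degree $r$
\begin{equation*}
 c_{r,\gamma}(f)\:=\:\pr\bigl(\Phi^{n-r}(f|\gamma)\bigr)\:,
\end{equation*}
where $\pr$ is the identity in degree zero. These are the cuspidal components of $f$, and they determine $f$. Let $M^r_\rho$ be the space of those $f$ with $c_{r',\gamma}(f)=0$ for all $r'\neq r$ and all $\gamma$. Langlands' decomposition by cuspidal support \cite[III.2.6]{MW} commutes with $\pf_-$ and gives
\begin{equation*}
 M_\rho\:=\:M_\rho^0\oplus\dots\oplus M_\rho^n\:,\qquad M_\rho^n=S_\rho\:.
\end{equation*}
For large weight, $M^r_\rho$ is the span of the Klingen Eisenstein series attached to cusp forms of degree $r$.

\begin{cor}\label{cor_klingen}
For every weight $\rho$ and every $\sigma\in\Aut(\CC)$ we have $(M^r_\rho)^\sigma=M^r_{\rho^\sigma}$. A form $f\in M_\rho^r$ has algebraic Fourier coefficients if and only if all the cusp forms $c_{r,\gamma}(f)$ have.
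\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor_klingen}]
The Siegel operator selects Fourier coefficients, so it commutes with $\sigma$. By (G3) and Theorem~\ref{main} in degree $r'$,
\begin{equation*}
 c_{r',\gamma}(f)^\sigma\:=\:c_{r',\beta}(f^\sigma)\qquad\text{for }0\leq r'\leq n\:.
\end{equation*}
So $f^\sigma\in M^r_{\rho^\sigma}$ implies $f\in M^r_\rho$, and the same argument for $\sigma^{-1}$ gives the converse. If $\sigma$ fixes $\overline\QQ$, then $\rho^\sigma=\rho$ and we may take $\beta=\gamma$. Since a form is determined by its cuspidal components, $f^\sigma=f$ holds exactly if $\sigma$ fixes all $c_{r,\gamma}(f)$.
\end{proof}

\end{document}
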